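# Positivity of the Cotes Numbers for Jacobi Abscissas

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Interpolating an integrand at the zeros of the Jacobi polynomial $P_n^{(\alpha,\beta)}(x)$ and integrating over $[-1,1]$ gives a quadrature rule, whose weights are called Cotes numbers. The question for which parameters they are all positive goes back to Fejér and Szegő, and was pursued by Askey and others.

In this article we give the complete answer. The Cotes numbers are positive for every $n$ if and only if $\alpha\le 3/2$, $\beta\le 3/2$ and $|\alpha-\beta|\le 2$.

The method is to derive structural identities of first order directly from the differential equation. They reduce a Cotes number to hypergeometric terms and to factors with explicit bounds.

## 1 Cotes Numbers for Jacobi Abscissas

Let $\alpha,\beta>-1$ and $n\ge1$. We use the variables $u=(1+x)/2$ and $v=1-u$, and write

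$$P(u)=P_n^{(\alpha,\beta)}(2u-1),\qquad w(u)=u^\beta v^\alpha .$$

The polynomial $P$ satisfies the differential equation

$$(L+\lambda)P=0,\qquad Ly=uv\,y''+\big((\beta+1)v-(\alpha+1)u\big)y'=\frac{(uvw\,y')'}{w},\tag{1}$$

with $\lambda=n(n+\alpha+\beta+1)$. Its boundary values are $P(1)=(\alpha+1)_n/n!$ and $P(0)=(-1)^n(\beta+1)_n/n!$.

Let $0<u_1<\dots<u_n<1$ be the zeros of $P$, and $v_k=1-u_k$. The *Cotes numbers*

$$C_k=\int_0^1\frac{P(t)}{(t-u_k)P'(u_k)}\,dt\qquad(k=1,\dots,n)\tag{2}$$

are the weights for which $\int_0^1 f(t)\,dt=\sum C_kf(u_k)$ holds for all polynomials of degree less than $n$. In particular $\sum C_k=1$. The weights for $[-1,1]$ are $2C_k$.

We shall compare the $C_k$ with the weights of the Gauss rule for $w$ (see [12], (15.3.1)),

$$\mu_k=\int_0^1\frac{P(t)\,w(t)}{(t-u_k)P'(u_k)}\,dt=\frac{\kappa}{u_kv_kP'(u_k)^2},\qquad \kappa=\frac{\Gamma(n+\alpha+1)\Gamma(n+\beta+1)}{n!\,\Gamma(n+\alpha+\beta+1)} .\tag{3}$$

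The reflection $u\mapsto v$ interchanges $\alpha$ and $\beta$ and reverses the order of the nodes. We refer to this as *symmetry*.

The $\mu_k$ are always positive, but the $C_k$ need not be. Fejér [5] proved positivity for the Chebyshev abscissas. The ultraspherical case $\alpha=\beta$ was studied by Szegő ([12], § 15.5) and by Askey and Fitch [4]. Askey ([1], [3], see also [2]) obtained further lines and subregions of the parameter plane and raised the problem of finding the exact region. For related results see Micchelli [9] and Sottas [11], and for numerical investigations Gautschi [6]. To our knowledge the problem has remained open. We prove

**Theorem 1** For $\alpha,\beta>-1$ the following statements are equivalent:

(a) $C_k>0$ for all $n\ge1$ and $k=1,\dots,n$;

(b) $C_k\ge0$ for all sufficiently large $n$ and $k=1,\dots,n$;

(c) the point $(\alpha,\beta)$ lies in the hexagon

$$\mathcal H=\{(\alpha,\beta):\ -1<\alpha,\beta\le 3/2,\ \ |\alpha-\beta|\le2\}.$$

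The new part is (c) $\Rightarrow$ (a), which is proved in §§ 2–5. We do not claim the obstructions behind (b) $\Rightarrow$ (c) as new; the bound $3/2$, in particular, is Szegő's ([12], § 15.4). Short proofs of both are given in § 6.

Our approach resembles that of Koepf and Schmersau [8]. They obtain structural formulas and connection coefficients by substituting into the differential equation and comparing coefficients, and they look for relations of first order, whose solutions are hypergeometric terms. We derive relations of first order from the Cauchy transform of $P$ in § 2, and for the moments of the function of the second kind in § 3.

The following abbreviations are used throughout:

$$A=\alpha P(1),\quad B=\beta P(0),\quad a=\frac{\alpha+\beta+1}{2},\quad b=\frac{\alpha-\beta}{2},\quad N=n+a,$$

$$\Lambda_j=(n+j+1)(n+\alpha+\beta-j)=N^2-(a-1-j)^2 .$$

## 2 A Structural Formula of First Order

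Consider the polynomial

$$R(z)=\int_0^1\frac{P(t)-P(z)}{t-z}\,dt$$

and the Cauchy transform

$$y(z)=\int_0^1\frac{P(t)}{t-z}\,dt=R(z)+P(z)\log\frac{z-1}{z}\qquad(z\notin[0,1]).$$

We substitute $y$ in (1). The logarithm drops out, and what remains is a polynomial plus $P(z)\big(\alpha/(1-z)-\beta/z\big)$. Since $y(z)=O(1/z)$, this rational function vanishes at infinity. It is therefore the sum of its principal parts:

$$(L+\lambda)\,y=\frac{A}{1-z}-\frac Bz\,.\tag{4}$$

The same identity holds on $(0,1)$ for the real function $y=R+P\log(v/u)$. For this function we put

$$W=uvw\,(yP'-y'P)=w\,\big(uv\,(RP'-R'P)+P^2\big).\tag{5}$$

**Theorem 2** For all $\alpha,\beta>-1$ the relations

$$W(u_k)=u_kv_k\,w(u_k)\,P'(u_k)^2\,C_k,\qquad W'=-wP\Big(\frac Av-\frac Bu\Big)\tag{6}$$

are valid. Furthermore

$$W(u_k)=P(0)\int_0^{u_k}u^\beta v^{\alpha-1}\Big[\Big(\alpha-\frac{A}{P(0)}\Big)P-vP'\Big]\,du .\tag{7}$$

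*Proof:* By (2) we have $R(u_k)=P'(u_k)C_k$, which gives the first relation. The second follows from $W'=w\,(y\,LP-P\,Ly)$ and (4).

By (5), the function $W-P(0)wP$ is $O(u^{\beta+1})$ as $u\to0$, so it tends to zero. By (6) its derivative is

$$-\frac{AwP}{v}-P(0)\,u^\beta(v^\alpha P)' .$$

Integration from $0$ to $u_k$ yields (7). □

This settles the two outer nodes.

**Corollary 1** If $\alpha\le\beta+2$, then $C_1>0$. If $\beta\le\alpha+2$, then $C_n>0$.

*Proof:* On $(0,u_1)$ we have $P/P(0)>0$, and the function

$$-\frac{vP'}{P}=\sum_{j=1}^n\Big(1+\frac{v_j}{u_j-u}\Big)$$

is strictly increasing there. By (1) its value at $0$ is $\lambda/(\beta+1)$. Hence (7) shows that $C_1>0$ whenever

$$\alpha+\frac{\lambda}{\beta+1}\ge\Big|\frac{A}{P(0)}\Big| .$$

The two sides are the hypergeometric terms

$$(n+\alpha)\frac{(\beta+2)_n}{(\beta+1)_n}\qquad\text{and}\qquad(n+\alpha)\frac{|(\alpha)_n|}{(\beta+1)_n}\,.$$

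If $-1<\alpha\le\beta+2$, then $|\alpha+j|\le\beta+2+j$ for all $j\ge0$, so the inequality holds. The second statement follows by symmetry. □

Note that Corollary 1 proves positivity in $\mathcal H$ for $n\le2$. In §§ 3–5 we assume $n\ge3$.

## 3 Moment Representations

For the inner nodes we use the functions

$$Q(z)=\int_0^1\frac{P(t)w(t)}{z-t}\,dt=\int_0^1\frac{t^{n+\beta}(1-t)^{n+\alpha}}{(z-t)^{n+1}}\,dt,\qquad F(z)=\frac{Q(z)}{z^\beta(z-1)^\alpha}\,.$$

The second integral comes from the Rodrigues formula. It shows that $F>0$ on $(1,\infty)$ and that $F(z)=O(z^{-n-1-\alpha-\beta})$ at infinity. The function $F$ is the Jacobi function of the second kind, and solves (1) ([12], § 4.61).

Let $\alpha<1$, and define

$$M_j=\int_1^\infty(z-1)^jF(z)\,dz\qquad(j=0,1).$$

We multiply $(L+\lambda)F=0$ by $(z-1)^j$ and integrate by parts. The formal adjoint $L^*$ satisfies

$$(L^*+\lambda)(z-1)^j=\Lambda_j(z-1)^j-j(j-\alpha)(z-1)^{j-1},$$

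so the resulting recurrence equation is of first order. The boundary terms at infinity vanish since $n+\alpha+\beta>1$. At $z=1$ the only nonzero boundary term occurs for $j=0$, and it equals

$$\lim_{z\downarrow1}\,(z-1)^{1-\alpha}\int_0^1\frac{P(t)w(t)}{(z-t)^2}\,dt=P(1)\int_0^\infty\frac{t^\alpha\,dt}{(1+t)^2}=P(1)\,\frac{\pi\alpha}{\sin\pi\alpha}\,.$$

Therefore

$$\frac{\sin\pi\alpha}{\pi}\,M_0=\frac A{\Lambda_0},\qquad \Lambda_1M_1=(1-\alpha)M_0 .\tag{8}$$

The moment $M_1$ converges and is analytic in the parameters for $-1<\operatorname{Re}\alpha,\operatorname{Re}\beta<2$. Thus the consequence

$$\frac{\sin\pi\alpha}{\pi}\,M_1=\frac{(1-\alpha)A}{\Lambda_0\Lambda_1}\tag{9}$$

of (8) remains valid in that range. We get

**Theorem 3** Let $n\ge3$ and $-1<\alpha,\beta<2$. At $u=u_k$ we have

$$\frac{w\,C_k}{\mu_k}=1+\frac{uvwP'}{\kappa\,\Lambda_0}\Big(\frac Av\,\eta-\frac Bu\,\eta^*\Big),\tag{10}$$

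where

$$0<\eta\le1\quad(\alpha\le1),\qquad\qquad 1\le\eta\le1+\frac{\alpha-1}{\Lambda_1v}\quad(\alpha\ge1).\tag{11}$$

The number $\eta^*$ satisfies the same bounds with $(\beta,u)$ in place of $(\alpha,v)$.

*Proof:* For arbitrary $u\in(0,1)$ put

$$\Phi(u)=\int_0^1P(t)\Big(1-\frac{w(t)}{w(u)}\Big)\frac{dt}{t-u}\,.$$

By (2) and (3),

$$\Phi(u_k)=P'(u_k)\Big(C_k-\frac{\mu_k}{w(u_k)}\Big).\tag{12}$$

Assume first that $\alpha,\beta<1$. We use the classical contour representation of a quadrature error. The function $g(z)=z^{-\beta}(1-z)^{-\alpha}$ is analytic outside the cuts $(-\infty,0]$ and $[1,\infty)$, and equals $1/w$ on $(0,1)$. Cauchy's formula for the divided difference $(g(t)-g(u))/(t-u)$ gives

$$\Phi(u)=\frac1{2\pi i}\oint_{|z-1/2|=1/2}\frac{g(z)Q(z)}{z-u}\,dz .$$

The singularities at $0$ and $1$ are integrable, also after taking absolute values in the integral defining $Q$. This justifies the interchange of integrations.

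We open the contour onto the two cuts. The right cut contributes

$$E=\frac{\sin\pi\alpha}{\pi}\int_1^\infty\frac{F(z)}{z-u}\,dz=\frac{A}{\Lambda_0v}-\frac{\sin\pi\alpha}{\pi v}\int_1^\infty\frac{(z-1)F(z)}{z-u}\,dz ,\tag{13}$$

where we used (8) and

$$\frac1{z-u}=\frac1v-\frac{z-1}{v(z-u)} .$$

By symmetry, the left cut contributes $-(-1)^n$ times the same expression, with $\alpha,\beta$ and $u,v$ interchanged.

Both $\Phi(u)$ and the last expression in (13) are analytic for $-1<\operatorname{Re}\alpha,\operatorname{Re}\beta<2$. The representation of $\Phi(u)$ therefore extends to this range. By (9) we may write $E=A\eta/(\Lambda_0v)$ with

$$\eta=1-\frac{1-\alpha}{\Lambda_1M_1}\int_1^\infty\frac{(z-1)F(z)}{z-u}\,dz .$$

The integral is positive and smaller than $M_1/v$, which proves (11) for $\alpha\ge1$. For $\alpha<1$ the integral is smaller than $M_0$, and by (8) the factor in front of it is $1/M_0$. This proves (11) in that case.

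In the same way the left cut contributes $-B\eta^*/(\Lambda_0u)$. Now (12) and (3) give (10). □

## 4 Bounds at the Inner Nodes

In this section and the next, let $(\alpha,\beta)\in\mathcal H$, $n\ge3$ and $2\le k\le n-1$. Then $-1/2<a\le2$, $|b|\le1$ and $N\ge a+3$. We write

$$u_k=c^2,\qquad v_k=s^2,\qquad c=\cos(\theta/2),\qquad s=\sin(\theta/2)\qquad(0<\theta<\pi).$$

We need the increasing function

$$\varphi(\alpha)=\tfrac23(\alpha+3)\sqrt{\alpha+4},$$

for which

$$\varphi(-1)>2.3,\quad\varphi(0)=4,\quad\varphi(1/2)>4.9,\quad\varphi(1)>5.96,\quad\varphi(3/2)>7 .$$

The first bound keeps the inner nodes away from the endpoints. It uses the Euler–Rayleigh method (see e.g. [7]).

**Theorem 4** The inequalities $N^2s^2>\varphi(\alpha)$, $N^2c^2>\varphi(\beta)$ and $Nsc>1$ are valid.

*Proof:* Let $S(u)=P_{n-1}^{(\alpha+2,\beta)}(2u-1)$ and $\Pi(u)=\prod_{j\le n-2}(u-u_j)$. The polynomial $v^2S\,\Pi$ has degree $2n-1$, and its integral against $w$ is zero. The Gauss rule gives

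$$\sum_{j=n-1}^{n}\mu_j\,v_j^2\,S(u_j)\,\Pi(u_j)=0 .$$

Hence $S$ has a zero in $[u_{n-1},u_n]$. So $s^2\ge v_{n-1}$ is at least the smallest zero of $S$ in the variable $v$.

Up to a constant factor, $S={}_2F_1(-n+1,\,n+\alpha+\beta+2;\,\alpha+3;\,v)$. Its first three coefficients give the sum of the inverse squares of its zeros, and we obtain

$$\frac1{s^4}\le\frac{\ell\,\big(\ell+(\alpha+3)(2a+3)\big)}{(\alpha+3)^2(\alpha+4)},\qquad \ell=N^2-(a+1)^2 .$$

Put $r=a+3$. The quotient $\ell/N^4$ is decreasing for $N\ge r$, because $r^2\ge2(a+1)^2$. At $N=r$ it equals $4(r-1)/r^4$. Moreover $\alpha+3\le r+1/2$, since $b\le1$. Thus

$$\frac{\ell(\alpha+3)(2a+3)}{N^4}\le\frac{8(r-1)(r+\frac12)(r-\frac32)}{r^4}\le\frac{8(r-1)^2}{r^3}\le\frac{32}{27}\,.$$

Since $\ell\le N^2$ and $1+32/27<9/4$, the first inequality follows. The second follows by symmetry. One of $s^2,c^2$ is at least $1/2$, so that $N^2s^2c^2>2.3/2>1$. □

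Next we bound the quantity

$$T=\frac{|u_kv_k\,w(u_k)P'(u_k)\,A|}{\kappa\,\Lambda_0\,v_k}$$

occurring in (10). The proof is a Liouville–Green argument (see [10]) along a vertical line in the $\theta$-plane.

**Theorem 5** With the convention $1/\Gamma(0)=0$,

$$T\le1.12\;\frac{N^2}{\Lambda_0}\cdot\frac{(Ns)^{\alpha-3/2}\,c^{\beta+1/2}}{\sqrt\pi\,|\Gamma(\alpha)|}\,.\tag{14}$$

*Proof:* For $0<\operatorname{Re}\vartheta<\pi$ let

$$f(\vartheta)=\Big(\sin\frac\vartheta2\Big)^{\alpha+1/2}\Big(\cos\frac\vartheta2\Big)^{\beta+1/2}P_n^{(\alpha,\beta)}(\cos\vartheta).$$

By [12], (4.24.2), the function $h(\tau)=f(\theta+i\tau)$ satisfies

$$h''=(N^2+V)h,\qquad V(\tau)=\frac{p}{\sin^2\frac{\theta+i\tau}2}+\frac{q}{\cos^2\frac{\theta+i\tau}2},\tag{15}$$

with $p=(1-4\alpha^2)/16$ and $q=(1-4\beta^2)/16$. The primitives $\cot$ and $\tan$ show that

$$\operatorname{Re}\int_0^\infty V\,d\tau=2(p+q).$$

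Furthermore $|V|\le\Omega$, where

$$\Omega(\tau)=\frac{|p|}{s^2+\sinh^2(\tau/2)}+\frac{|q|}{c^2+\sinh^2(\tau/2)}$$

is nonincreasing.

We have $|p|\le3/16$ for $\alpha\le1$, and $|p|\le1/2$ for $1\le\alpha\le3/2$. Theorem 4 therefore gives $|p|/(Ns)^2\le0.085$ and $|p|/(Ns)\le0.205$. The same bounds hold for $q$ and $c$. Using $\sinh(\tau/2)\ge\tau/2$, we obtain

$$\Omega(0)\le0.17\,N^2,\qquad\int_0^\infty\Omega\,d\tau\le\pi\Big(\frac{|p|}s+\frac{|q|}c\Big)\le1.29\,N .\tag{16}$$

*The decaying solution.* Consider the equation

$$\rho(\tau)=\int_\tau^\infty e^{-2N(t-\tau)}\big(V(t)-\rho(t)^2\big)\,dt$$

on the set of continuous functions with $|\rho|\le0.525\,\Omega/N$. The right-hand side maps this set into itself, since $1+0.525^2\cdot0.17<1.05$. It is a contraction in the supremum norm, with constant $0.525\cdot0.17$. Its fixed point satisfies

$$\rho'=2N\rho+\rho^2-V,\tag{17}$$

so that $Z(\tau)=\exp\big(-N\tau+\int_\tau^\infty\rho\,dt\big)$ solves (15). Integrating (17), we get

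$$\log|Z(0)|=\frac1{2N}\operatorname{Re}\Big(\int_0^\infty V\,d\tau-\rho(0)-\int_0^\infty\rho^2\,d\tau\Big).$$

By (16),

$$\log|Z(0)|\ge\frac{p+q}N-\frac{0.525\cdot0.17}{2}-\frac{0.525^2\cdot0.17\cdot1.29}{2}>\frac{p+q}N-0.075 .\tag{18}$$

*The Wronskian.* As $\tau\to\infty$, the leading coefficient of $P_n^{(\alpha,\beta)}$ gives

$$|h(\tau)|\sim\frac{4^{-N}\,\Gamma(2N)}{n!\,\Gamma(n+\alpha+\beta+1)}\,e^{N\tau},\qquad \frac{h'}{h}\to N .$$

The Wronskian of $h$ and $Z$ is constant, and $h(0)=0$. With the duplication formula this yields

$$|f'(\theta)|\,|Z(0)|=\frac{\Gamma(N+\frac12)\,\Gamma(N+1)}{\sqrt\pi\;n!\,\Gamma(n+\alpha+\beta+1)}\,.$$

Now

$$|u_kv_kw(u_k)P'(u_k)|=s^{\alpha+1/2}c^{\beta+1/2}|f'(\theta)|,\qquad\frac{|A|}\kappa=\frac{\Gamma(n+\alpha+\beta+1)}{|\Gamma(\alpha)|\,\Gamma(n+\beta+1)}\,.$$

Hence

$$T=\frac{G}{|Z(0)|}\cdot\frac{s^{\alpha-3/2}c^{\beta+1/2}}{\sqrt\pi\,|\Gamma(\alpha)|\,\Lambda_0},\qquad G=\frac{\Gamma(N+\frac12)\,\Gamma(N+1)}{\Gamma(N+\frac12-b)\,\Gamma(N+1-a)}\,.\tag{19}$$

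*The gamma quotient.* Let $\psi=\Gamma'/\Gamma$, and put

$$e(t)=\psi(N+\tfrac12+t)-\log N-\frac tN .$$

Since $a+b=\alpha+1/2$ and $(a-a^2-b^2)/2=p+q$, we have

$$\log G=\Big(\alpha+\frac12\Big)\log N+\frac{p+q}N+\int_{-b}^0e(t)\,dt+\int_{1/2-a}^{1/2}e(t)\,dt .$$

The standard inequalities $\log x<\psi(x+\frac12)<\log x+1/(24x^2)$ for $x>0$ give

$$e(t)\le\frac1{24(N+t)^2}\quad(t>-N),\qquad -e(t)\le\frac{t^2}{2N^2}\quad(t\ge0).$$

We estimate the two oriented integrals.

- If $b\ge0$, then $N-b>5/2$, and the first is at most $1/150$.
- If $b<0$, then $N>5/2+|b|$, and the first is at most $|b|^3/(6N^2)<0.014$.
- If $a\ge0$, then $N+t\ge7/2$ in the second, which is at most $0.007$.
- If $a<0$, the second is at most $\int_{1/2}^1t^2\,dt/(2N^2)<0.024$.

Their sum is thus less than $0.038$. The terms $(p+q)/N$ in $\log G$ and in (18) cancel, and

$$\frac G{|Z(0)|}\le N^{\alpha+1/2}\exp(0.113)<1.12\,N^{\alpha+1/2}.$$

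With (19), this proves (14). □

## 5 Positive Cotes Numbers

We can now compare the inner Cotes numbers with the Gauss weights, uniformly in the degree and in the parameters.

**Theorem 6** For $(\alpha,\beta)\in\mathcal H$ and $2\le k\le n-1$,

$$\Big|\frac{w(u_k)\,C_k}{\mu_k}-1\Big|<0.99 .$$

*Proof:* By Theorems 3 and 5 and by symmetry, the left-hand side is at most $X+X^*$, where

$$X=K\,\eta\,\gamma(\alpha)\,(Ns)^{\alpha-3/2}c^{\beta+1/2},\qquad X^*=K\,\eta^*\,\gamma(\beta)\,(Nc)^{\beta-3/2}s^{\alpha+1/2}.$$

Here $K=1.12\,N^2/\Lambda_0$ and $\gamma(\alpha)=1/(\sqrt\pi\,|\Gamma(\alpha)|)$. We may assume $\beta\le\alpha$, and we bound each factor.

First, $\Lambda_0=N^2-(a-1)^2$, and $|a-1|/N\le3/5$. If $\alpha>1/2$, then $a>1/4$ and $|a-1|/N\le3/13$. Hence

$$K\le1.75\quad\text{in general},\qquad K\le1.19\quad\text{if }\alpha>1/2 .$$

Second, $\eta\le1$ for $\alpha\le1$. For $\alpha>1$ we have $a>1/2$, so $\Lambda_1\ge\frac{40}{49}N^2$. The quotient $(\alpha-1)/\varphi(\alpha)$ is increasing on $[1,3/2]$. Therefore (11) and Theorem 4 give

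$$\eta\le1+\frac{49}{40}\cdot\frac1{14}=1.0875 .$$

The same bounds hold for $\eta^*$, with $\beta$ in place of $\alpha$.

Third, $\Gamma>0.885$ on the positive axis, $\Gamma$ decreases on $(0,1]$, and $|\Gamma(\alpha)|=\Gamma(\alpha+2)/(|\alpha|(\alpha+1))$ on $(-1,0)$. This gives the following bounds.

| range of $\alpha$ | $(-1,0]$ | $(0,1/2]$ | $(1/2,1]$ | $(1,3/2]$ |
|---|---|---|---|---|
| bound for $\gamma(\alpha)$ | $0.16$ | $0.319$ | $0.565$ | $0.638$ |

Suppose now that $\alpha\le1/2$. By Theorem 4,

$$(Ns)^{\alpha-3/2}c^{\beta+1/2}\le(Ns)^{-1/2}(Nsc)^{-1/2}\le2.3^{-1/4}.$$

Hence $X\le1.75\cdot0.319\cdot2.3^{-1/4}<0.46$. The same estimate applies to $X^*$, and $X+X^*<0.92$.

It remains to treat $\alpha>1/2$. Since $1.19\cdot1.0875\cdot0.638<0.83$, we have

$$X\le0.83\,(Ns)^{\alpha-3/2}c^{\beta+1/2}.$$

For $\beta\ge-1/2$ this gives $X\le0.83\,c^{\beta+1/2}$. For $\beta<-1/2$ we use $\alpha-3/2\le\beta+1/2$ and get

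$$X\le0.83\,(Nsc)^{\beta+1/2}\le0.83 .$$

In $X^*$ we use $s^{\alpha+1/2}\le s$ and $N^2c^2>\varphi(\beta)$. There are four cases.

1. If $\beta\le0$, then $X^*\le1.19\cdot0.16\cdot2.3^{-3/4}<0.11$. So $X+X^*<0.94$.

2. If $0<\beta\le1/2$, then $X\le0.83\,c^{1/2}\le0.83\,(1-s^2/4)$ and $X^*\le1.19\cdot0.319\cdot4^{-1/2}s\le0.19\,s$. Maximizing over $s$ gives $X+X^*<0.88$.

3. If $1/2<\beta\le1$, then $X\le0.83\,c$ and $X^*\le1.19\cdot0.565\cdot4.9^{-1/4}s\le0.46\,s$. So $X+X^*\le\sqrt{0.83^2+0.46^2}<0.95$.

4. If $\beta>1$, then also $\alpha>1$, and $X+X^*\le0.83\,(c^{3/2}+s^{3/2})\le0.83\cdot2^{1/4}<0.99$. □

Since $\mu_k>0$, Theorem 6 shows that the inner Cotes numbers are positive in $\mathcal H$. The outer ones are positive by Corollary 1. This proves (c) $\Rightarrow$ (a) in Theorem 1.

## 6 Negative Cotes Numbers

The implication (a) $\Rightarrow$ (b) is trivial. The following result gives (b) $\Rightarrow$ (c), and so completes the proof of Theorem 1.

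**Theorem 7** If $\max(\alpha,\beta)>3/2$, then some $C_k$ is negative for every sufficiently large $n$. If $|\alpha-\beta|>2$, then $C_1$ or $C_n$ is negative for every sufficiently large even $n$.

*Proof:* By symmetry let $\beta\le\alpha$. We write $K_1,K_2,\dots$ for positive constants independent of $n$.

Let $\alpha>3/2$. Then $|B|\le A$ and $A\ge K_1n^\alpha$. On $I=[2/3,3/4]$ we therefore have $A/v-B/u\ge A$. By Darboux's formula ([12], Theorem 8.21.8), the following hold for large $n$:

- the interval $I$ contains at least $K_2n$ zeros of $P$;
- the integral of $|P|$ between two consecutive zeros in $I$ is at least $K_3n^{-3/2}$;
- $P'=O(n^{1/2})$ on $I$.

Suppose that all $C_k$ are nonnegative. By (6), consecutive zeros in $I$ satisfy

$$K_4\,n\,(C_k+C_{k+1})\ge W(u_k)+W(u_{k+1})\ge|W(u_{k+1})-W(u_k)|\ge K_5\,n^{\alpha-3/2}.$$

Summing over these zeros and using $\sum C_k=1$, we find that $n^{\alpha-3/2}$ is bounded. This is impossible for large $n$.

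Now let $\alpha>\beta+2$, and let $n$ be even. Then $\alpha>1$, and

$$\frac A{P(0)}=\frac{\alpha\,(\alpha+1)_n}{(\beta+1)_n}\sim K_6\,n^{\alpha-\beta}.$$

By the Mehler–Heine formula, $P(\xi/n^2)/P(0)$ tends to ${}_0F_1(-;\beta+1;-\xi)$ locally uniformly, together with its derivative. Moreover $n^2u_1$ tends to the first positive zero of the limit. Substituting $u=\xi/n^2$ in (7), we get

$$\frac{n^{2\beta+2}\,W(u_1)}{P(0)^2}=-\big(K_7+o(1)\big)\,n^{\alpha-\beta}+O(n^2).$$

This is negative for large $n$, and hence so is $C_1$. □

## 7 Conclusion

The sign of the Cotes numbers for Jacobi abscissas is described by the following results.

1. **Outer nodes, $|\alpha-\beta|\le2$**: positive for every $n$, by Corollary 1.
2. **Inner nodes, $(\alpha,\beta)\in\mathcal H$**: between $0.01\,\mu_k/w(u_k)$ and $1.99\,\mu_k/w(u_k)$ for every $n$, by Theorem 6.
3. **$\max(\alpha,\beta)>3/2$**: a negative weight for every large $n$, by Theorem 7.
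4. **$|\alpha-\beta|>2$**: a negative outer weight for every large even $n$, by Theorem 7.
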